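# Spatial Extent of Spin-Wave Modes and Microwave Absorption in Ferromagnets with Weak Random Anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear spin waves of a two-dimensional Heisenberg ferromagnet with exchange $J$ and weak random anisotropy $D_R$ are studied analytically in zero field. We prove that in the ground state, and in every metastable state of low energy, most long-wavelength modes of frequency $\omega$ extend over at least a constant times $(\hbar\omega/J)^{1/2}(J/D_R)^2/\ln^3(J/D_R)$ lattice spacings. Up to logarithms, the bound holds down to the Imry-Ma frequency $D_R^2/(\hbar J)$. The localization length $(J/D_R)^{3/2}$ inferred from simulations therefore cannot be the weak-anisotropy law. We also obtain the exact limiting form of the microwave absorption at fixed frequency and the exact leading coefficient of the integral absorption.

## I. Introduction

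Amorphous and sintered ferromagnets are commonly described by the random-anisotropy (RA) model [1], in which ferromagnetic exchange competes with randomly oriented easy axes. By the Imry-Ma argument [2,3], weak RA makes the magnetization of a film turn over a distance $R_f\sim aJ/D_R$, where $a$ is the lattice spacing. The magnet has many such metastable textures, and none is known explicitly.

Spin-wave localization in disordered ferromagnets was considered in Refs. [4-6]. For the RA film in zero field, Garanin and Chudnovsky [7] found numerically a localization length close to $4.1a(J/D_R)^{3/2}$, with no detectable dependence on frequency. They associated the modes with Imry-Ma domains and with broadband microwave absorption [8]. Subsequent work gave an approximate formula for the integral absorption [9], a scaling theory based on spin blocks [10], and a study of nearly saturated magnets [11]. We know of no proved bound on the size of the modes in zero field.

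For the Anderson model with disorder strength $\lambda$, Schlag, Shubin, and Wolff [12] proved a lower bound $\lambda^{-2+o(1)}$ on the localization length in two dimensions. Later results for that model go further [13]. They rely on independent site potentials and do not apply to the magnet, for three reasons. The potential seen by a spin wave depends on the texture, which depends on all the axes. The texture also produces a Berry-phase magnetic field. Finally, the equation of motion mixes positive and negative frequencies.

Here we prove a lower bound on the size of the modes that holds for all low-energy textures at once. The RA potential is written as a divergence, a device familiar from scattering theory [14]. Its effect is then controlled by a lattice version of the interaction Morawetz, or bilinear virial, inequality of dispersive wave theory [15], which we adapt to a nonuniform texture.

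Section II defines the model and states the results. Section III collects static estimates. The lifetime of spin waves is bounded in Sec. IV and their localization length in Sec. V. Section VI treats absorption, and Sec. VII compares the results with simulations.

## II. The model, excitation modes, main results

We set $J=\hbar=a=1$ and write $D=D_R/J$ and $\ell=\ln(1/D)$. The square lattice is periodic, with $N=L^2$ sites and any $L\ge D^{-2}$. Throughout, $D$ is small, and $X\lesssim Y$ means $X\le CY$ with a numerical constant $C$.

Let $(T_au)_x=u_{x-\hat a}$ and $\nabla_a=T_a-1$ for $a=1,2$. The operator $K=\sum_a\nabla_a^*\nabla_a$ has the pure spin-wave spectrum $4-2\cos p_1-2\cos p_2$. Up to a constant, the energy of the unit spins $s_x$ is

$$
\mathcal H=\frac12\sum_xe_x-\frac D2\sum_xs_x\cdot Q_xs_x,\qquad Q_x=n_xn_x^T-\tfrac13, \tag{1}
$$

where $e_x=s_x\cdot(Ks)_x=\frac12\sum_{y\sim x}|s_x-s_y|^2$. The axes $n_x$ are independent and uniform on the sphere.

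The Hermitian operator $(\Sigma u)_x=-is_x\times u_x$ has eigenvalues $\pm1,0$, with projectors $P_\pm,P_0$. Thus $\Sigma^2$ projects on fields tangent to the spins. In equilibrium,

$$
(Ks)_x=D\,\Sigma_x^2Q_xs_x+e_xs_x. \tag{2}
$$

The linearized Landau-Lifshitz equation is $i\dot u=\Sigma Mu$, with the Hessian

$$
M=\Sigma^2(K+W)\Sigma^2,\qquad W_x=-e_x-DQ_x+D\,s_x\cdot Q_xs_x. \tag{3}
$$

We call an equilibrium *admissible* if $M\ge0$ and $\mathcal H\le ND^2\ell$.

Let $y_\mu$ be orthonormal eigenvectors of $\Omega=M^{1/2}\Sigma M^{1/2}$ with eigenvalues $\omega_\mu>0$. The excitation modes $u_\mu=\Sigma M^{1/2}y_\mu/\sqrt{\omega_\mu}$ obey

$$
Mu_\mu=\omega_\mu\Sigma u_\mu,\qquad\langle u_\mu,\Sigma u_\nu\rangle=\delta_{\mu\nu}. \tag{4}
$$

This is the normalization to one magnon, and it implies $\sum_x|u_{\mu x}|^2\ge1$. The *localization length* $\xi_\mu$ is the side of the smallest square $S$ with $\sum_{x\notin S}|u_{\mu x}|^2\le1/4$.

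Linear response gives the power absorbed per spin from a uniform field of amplitude $h_0$. Averaged over polarizations, it is

$$
P_{\rm abs}(\omega)=\frac{\pi h_0^2}{6N}\sum_{\alpha=1}^3\langle z_\alpha,\delta(\omega-\Omega)z_\alpha\rangle,\qquad z_\alpha=M^{1/2}(\hat\alpha\times s), \tag{5}
$$

where $\hat\alpha$ are the unit vectors of spin space. This function is even. For $\omega>0$ the sum has the familiar form $\sum_\mu\omega_\mu|\sum_xu_{\mu x}|^2\delta(\omega-\omega_\mu)$.

For $D\le\kappa\le1$, the Green function $G_\kappa=(K+\kappa^2)^{-1}$ satisfies

$$
G_\kappa(0)=\frac1{2\pi}\ln\frac1\kappa+O(1),\qquad\sum_xG_\kappa(x)^2\lesssim\kappa^{-2}. \tag{6}
$$

We call a sample *typical* if

$$
\sum_{xy}G_D(x-y)\,{\rm tr}\,Q_xQ_y\le N\ell. \tag{7}
$$

The left side has mean $N[\ell/(3\pi)+O(1)]$ and variance $O(N/D^2)$. Hence (7) fails with probability $O(1/(ND^2\ell^2))$.

In a typical sample, the zero-momentum part of (7) shows that every collinear state has energy at most $ND^2\sqrt\ell$. The ground state is therefore admissible, and so is every minimum reached by relaxation from a collinear state. Topological defects are allowed.

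**Theorem 1.** *There are numerical constants $D_*,\omega_*,C>0$ with the following property. Let $D\le D_*$, $0<\epsilon<1$, and*

$$
\Gamma=D^2\ell^3,\qquad\epsilon^{-4}\Gamma\le\omega\le\omega_*,\qquad R=\epsilon^3\frac{\sqrt\omega}{\Gamma}. \tag{8}
$$

*In every admissible state of a typical sample, the number $n_\omega$ of modes with $\omega/2\le\omega_\mu\le\omega$ lies between $N\omega/C$ and $CN\omega$. Moreover:*

*(a) At most $C\epsilon n_\omega$ of these modes have $\xi_\mu\le R$.*

*(b) With the maximum taken over all squares of side $R$, these modes satisfy*

$$
\frac1{n_\omega}\sum_\mu\max_S\sum_{x\in S}|u_{\mu x}|^2\le C\left(\epsilon+\frac{D^2\ell^2}{\omega^2}\right). \tag{9}
$$

**Theorem 2.** *Let $\nu_0$ be the density of states of $K$ per site on the infinite lattice. As $D\to0$, in probability and uniformly over admissible states,*

$$
\frac{P_{\rm abs}(\omega)}{h_0^2D^2}\to\frac{\pi\nu_0(\omega)}{15\,\omega},\qquad\frac1{h_0^2D^2\ell}\int_{-\infty}^\infty P_{\rm abs}\,d\omega\to\frac1{15}. \tag{10}
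$$

*The first limit holds after integration with any continuous function of compact support in $(0,\infty)$.*

## III. Static estimates

We work with matrices whose rows are labeled by a site and a spin component. The operator, Hilbert-Schmidt, and trace norms are $\|V\|$, $\|V\|_2$, and $\|V\|_1$, and $\langle V,V'\rangle={\rm tr}\,V^*V'$. The row norm is $|V|_{\rm r}=\max_x\|1_xV\|_2$, where $1_x$ projects on site $x$.

Site functions are identified with multiplication operators. Parentheses, as in $(\nabla F)$, denote the difference of a site function. We fix a typical sample and an admissible state, and put

$$
B=ND^2\ell,\qquad k=\sqrt\omega,\qquad\Lambda=(K+k^2)^{1/2}.
$$

### A. Random anisotropy as a divergence

Let $q$ be a component of $Q$ and $\varphi=G_Dq$. By (7), $\|(\nabla\varphi)\|_2^2+D^2\|\varphi\|_2^2\le N\ell$. For a fixed polynomial $F=F(s_x)$, the product rule gives

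$$
DqF=\sum_a(\nabla_a^*\zeta_a)+w, \tag{11}
$$

where

$$
\zeta_a=DF(\nabla_a\varphi),\qquad w=D^3\varphi F-D\sum_a(\nabla_a^*F)(T_a^*\nabla_a\varphi).
$$

The Cauchy-Schwarz inequality yields $\|\zeta_a\|_2^2\lesssim B$ and $\|w\|_1\lesssim B+(B\sum e_x)^{1/2}$. A divergence sums to zero, so $\mathcal H\le B$ implies $\sum e_x\lesssim B+(B\sum e_x)^{1/2}$. Consequently,

$$
\sum_xe_x+\|\zeta_a\|_2^2+\|w\|_1\lesssim B. \tag{12}
$$

No independence between the texture and the axes has been assumed.

### B. Weak operators and filters

Call an operator *weak* if it is a sum of a bounded number of terms $\nabla_a^*\zeta T'$, $\zeta T'\nabla_a$, and $wT'$. Here $T'$ is a translation, and $\zeta,w$ are matrix-valued site functions with $\|\zeta\|_2^2,\|w\|_1\lesssim B$.

Since $(\nabla^*\zeta)=\nabla^*\zeta T+\zeta\nabla$, the potential $W$ is weak. Since $[\nabla,F]=(\nabla F)T$, the commutator $[K,F(s)]$ is weak. The same identity shows that multiplication by $F(s)$ on either side preserves weakness. This applies in particular to $\Sigma$ and its projectors.

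Equation (6) gives

$$
|V|_{\rm r}\lesssim\sqrt\ell\,\|\Lambda V\|,\qquad\|\zeta\Lambda^{-1}\|_2\lesssim\sqrt\ell\,\|\zeta\|_2. \tag{13}
$$

Place a weak operator $\mathcal W$ between two factors $\Lambda^{-1}$. Its $\zeta$ terms then have squared Hilbert-Schmidt norm $O(B\ell)$, and its $w$ terms have trace norm $O(B\ell)$. Counting singular values shows that, for $0<\delta<1$,

$$
|\langle u,\mathcal Wu\rangle|\le\delta\|\Lambda u\|^2\quad\text{on a subspace of codimension }O(B\ell/\delta^2). \tag{14}
$$

Estimating the $w$ terms site by site, we also get

$$
|\langle V,\mathcal WV'\rangle|+|\langle V',\mathcal WV\rangle|\lesssim\sqrt{B\ell}\,\|\Lambda V\|_2\|\Lambda V'\|+B|V|_{\rm r}|V'|_{\rm r}. \tag{15}
$$

A *filter* is a convolution $g$ whose symbol is supported in $|p|\lesssim k$ and has $j$th derivatives $O(k^{-j})$. Its kernel obeys $|g(z)|\lesssim k^2(1+k|z|)^{-5}$.

Write $P=P_+$ and $P^\perp=1-P$. By (12), $\sum_x|P_{x+z}-P_x|^2\lesssim|z|^2B$. Summing against the kernel, we find

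$$
|gV|_{\rm r}\lesssim k\|V\|,\qquad\|[P,g]\|_2\lesssim\sqrt B,\qquad\|[P,g]V\|_2\lesssim\sqrt B\,|V|_{\rm r}/k. \tag{16}
$$

Let $\theta(\cdot)$ multiply each matrix entry by a number that depends only on the site of its row and on its column. If $V=PV$, then

$$
P^\perp g_1\theta(g_2V)=[P^\perp,g_1]\,\theta(g_2V)+g_1\theta([P^\perp,g_2]V).
$$

Therefore

$$
\|P^\perp g_1\theta(g_2V)\|_2\lesssim\sqrt B\,\|V\|\max|\theta|. \tag{17}
$$

### C. Number of modes

We count eigenvalues below a threshold $\omega'\in[\omega/4,2\omega]$, with errors $O(\delta N\omega+B\ell/\delta^2)$. Let $n_0$ be the count for the scalar operator $K$.

The operator $K_d=\sum_{j=0,\pm}P_jKP_j$ differs from $K$ by a weak operator. By (14) and the min-max principle, its count is $3n_0$. Its $P_0$ block is the scalar $K$ plus the weak hopping $1-s_x\cdot s_y$, so this block has count $n_0$. The other two blocks are complex conjugates, so each also has count $n_0$.

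If $M>0$ on tangent fields, then $M-\omega'\Sigma=M^{1/2}(1-\omega'\Omega^{-1})M^{1/2}$. The number of modes below $\omega'$ is thus the number of negative eigenvalues of $M-\omega'\Sigma$. By (14) we may replace $M$ by $K_d$ within the stated error, and then only the $P_+$ block contributes. The count is again $n_0$.

Since $B\ell\le N\omega/\ell$, a small fixed $\delta$ gives $n_\omega\asymp N\omega$. The case $M\ge0$ follows by adding a positive constant to $M$ and letting it tend to zero.

## IV. Lifetime of spin waves

### A. Reduction to circular polarization

Let $\mathcal U$ have as columns the modes in $[\omega/2,\omega]$, and let $\hat\omega$ be the diagonal matrix of their frequencies. Then $\mathcal U^*M\mathcal U=\hat\omega$. For $u=\mathcal Uc$ one has $\Sigma u=M\mathcal U\hat\omega^{-1}c$. The Cauchy-Schwarz inequality for the form $M$ gives

$$
\|u\|^2\lesssim\langle\Sigma u,M\Sigma u\rangle^{1/2}|c|/k. \tag{18}
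$$

In particular, $\|\mathcal U\|\lesssim1/k$.

On tangent fields, the forms $M$, $\Sigma M\Sigma$, and $\Sigma K\Sigma$ differ from $K$ by weak operators. Let $\mathcal G$ be a subspace of codimension $O(B\ell)$ on which (14) holds for all three differences with $\delta=1/2$. For $u=\mathcal Uc\in\mathcal G$,

$$
\|\Lambda u\|^2\le2\langle u,Mu\rangle+2k^2\|u\|^2\lesssim k^2|c|^2+k\|\Lambda u\||c|.
$$

Hence $\|\Lambda u\|+\|\Lambda\Sigma u\|\lesssim k|c|$.

Now set

$$
\eta=\Gamma/\epsilon,\qquad\sigma=Nk^2\eta.
$$

Our assumptions imply $k/L\le\eta\le\epsilon^3k^2$ and $k^2B\ell^2\le\sigma$.

Divide the frequency window into $O(k^2/\eta)$ bins of width at most $\eta$. Let $\bar\omega$ be $\hat\omega$ with each frequency replaced by the center of its bin. In each bin keep the vectors $c$ for which both $\mathcal Uc$ and $\mathcal U(\hat\omega-\bar\omega)c$ lie in $\mathcal G$. The orthogonal projector $\Theta$ on the span of these vectors commutes with $\bar\omega$, and

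$$
{\rm rank}(1-\Theta)\lesssim B\ell k^2/\eta\le\epsilon Nk^2. \tag{19}
$$

Put $U=\mathcal U\Theta$, $U_\pm=P_\pm U$, and $E=\mathcal U(\hat\omega-\bar\omega)\Theta$. Then $\|\Lambda U_\pm\|\lesssim k$ and $\|E\|\lesssim\eta$. There are $O(Nk^2)$ columns, so $\|E\|_1\lesssim\sigma$ and $\|E\|_2\lesssim k\sqrt\sigma$. Equation (4) becomes

$$
KU_\pm\mp U_\pm\bar\omega=([K,P_\pm]-P_\pm W)U\pm P_\pm E. \tag{20}
$$

Call a matrix $V$ *small* if $\|\Lambda V\|_2^2\lesssim\sigma$ and $|V|_{\rm r}\lesssim k\sqrt\ell$. By (13) and (15),

$$
|\langle V,\mathcal WV'\rangle|+|\langle V',\mathcal WV\rangle|\lesssim\sigma\quad\text{if $V$ is small and }\|\Lambda V'\|\lesssim k. \tag{21}
$$

Write $\Psi=U_+$, and let $\Pi$ be the spectral projector of $K$ on the complement of $[k^2/4,2k^2]$. We claim that $U_-$ and $\Pi\Psi$ are small.

To see this, pair the lower equation (20) with $V=U_-$ and the upper one with $V={\rm sgn}(K-k^2)\Pi\Psi$. In both cases the left side is at least $\|\Lambda V\|_2^2/5$. The row bounds follow from (13). By (15), the right side is $O(\sqrt\sigma\|\Lambda V\|_2+\sigma)$, which proves the claim.

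### B. A virial inequality

Let $\tilde K=k^2\phi(K/k^2)$, where $\phi$ is smooth and nondecreasing, equals $t$ for $t\le4$, and is constant for $t\ge5$. Then $\tilde K/k^2$ is a constant plus a filter. Motion that follows the texture adiabatically, including its Berry phase, is generated by

$$
H_0=P\tilde KP+P^\perp\tilde KP^\perp,\qquad\|H_0-\tilde K\|_2\lesssim k^2\sqrt B. \tag{22}
$$

Let $f$ be a fixed smooth function of $K/k^2$ that equals 1 for $K\le3k^2$ and 0 for $K\ge4k^2$. For any operator $\gamma=P\gamma P$, let $\rho_x$ be the $3\times3$ diagonal block of $X=f\gamma f$ at site $x$. We show that

$$
\|(\nabla\rho)\|_2^2\lesssim k^2I(\gamma),\qquad I(\gamma)=\|\gamma\|_2\|[H_0,\gamma]\|_2+k^2B\|\gamma\|^2+\frac kL\|\gamma\|_2^2. \tag{23}
$$

It suffices to treat direction 1. Write $T=T_1$, $\beta=[T,X]$, and $\beta'=T^*\beta T^*=-[T^*,X]$. Let $\beta_r$ consist of the entries $\beta_{xy}$ with $x_1-y_1=r$ modulo $L$. Let $b=\max_r\|\beta_r\|_2$ be attained at $r_0$.

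Both indices of $\beta$ carry only momenta $O(k)$. Thus $T^*-1$ acts on either side of $\beta$ as $k$ times a filter. Filters have summable kernels, so

$$
\|\beta'_r-\beta_r\|_2\lesssim kb. \tag{24}
$$

Choose a periodic function $\theta(r)$ with $|\theta|\le1$ and

$$
d_r=\theta(r)-\theta(r-1)=\delta_{rr_0}-1/L.
$$

Let $\theta$ multiply the entry $(x,y)$ by $\theta(x_1-y_1)$. On matrices, $\mathcal L=[K,\cdot]$ is self-adjoint and $\mathcal D=[T-T^*,\cdot]$ is anti-self-adjoint, and they commute. Evaluating ${\rm Re}\langle\mathcal DX,[\mathcal L,\theta]X\rangle$ in two ways gives

$$
\sum_r{\rm Re}\langle\beta_r+\beta_r',\,d_r\beta_r+d_{r+1}\beta_r'\rangle=-{\rm Re}\langle(\mathcal D\theta+\theta\mathcal D)X,\mathcal LX\rangle. \tag{25}
$$

By (24), the left side is at least $(2-Ck)b^2-Ck^2\|\gamma\|_2^2/L$. We take $\omega_*$ small enough that $Ck\le1$.

Since $\mathcal LX=f[\tilde K,\gamma]f$, the right side equals $-k\,{\rm Re}\langle A,[\tilde K,\gamma]\rangle$. Here $A$ is a sum of four terms $g_1\theta(g_2\gamma g_3)g_4$ with filters $g_i$, so $\|A\|_2\lesssim\|\gamma\|_2$. Equation (17) and its adjoint give

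$$
\|P^\perp A\|_2+\|AP^\perp\|_2\lesssim\sqrt B\,\|\gamma\|.
$$

Inserting $[\tilde K,\gamma]=[H_0,\gamma]+P^\perp\tilde KP\gamma-\gamma P\tilde KP^\perp$ and using (22), we obtain $b^2\lesssim kI(\gamma)$.

Finally, $(\nabla_1\rho)_x=\beta_{x,x-\hat1}$. At fixed $x_1$ and $y$, the entry $\beta_{xy}$ contains only momenta $O(k)$ as a function of $x_2$. Its largest squared value is therefore at most $Ck\sum_{x_2}|\beta_{xy}|^2$. Summation over $y$ gives $\|(\nabla_1\rho)\|_2^2\lesssim kb^2$, which proves (23).

### C. Bound on the damping

Define $\Psi(t)=e^{itH_0}\Psi e^{-it\bar\omega}$. We now prove that the exact modes decay under the adiabatic motion at a mean rate of at most $C\eta$:

$$
\|\Psi(t)-\Psi\|_2^2\lesssim\sigma|t|=Nk^2\eta|t|. \tag{26}
$$

Let $\lambda^2=\sup_t\|\Psi(t)-\Psi\|_2^2/|t|$, which is finite. Since $\|\Psi(t)-\Psi\|_2^2=2{\rm Re}\langle\Psi,\Psi-\Psi(t)\rangle$, differentiation gives

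$$
\lambda^2\le2\sup_{t'}|\langle Z,\tilde K\Psi-\Psi\bar\omega\rangle|,\qquad Z=\Psi(t'). \tag{27}
$$

Here $Z=PZ$ and $\|Z\|\lesssim1$. We split $Z=(1-f)Z+fZ$.

For the first part, write $1-f=h(\tilde K)$, where $h$ has Lipschitz constant $O(k^{-2})$. Hermitian matrices obey $\|h(H)-h(H')\|_2\le{\rm Lip}(h)\|H-H'\|_2$, as one sees by expanding in their two eigenbases. Also, $\|h(H_0)Z\|_2$ is independent of $t'$. Thus (22) gives

$$
\|(1-f)Z\|_2\le\|(1-f)\Psi\|_2+C\sqrt B\lesssim\sqrt\sigma/k.
$$

This part contributes at most $Ck^2\|(1-f)Z\|_2\|\Pi\Psi\|_2\lesssim\sigma$ to (27).

For $fZ$ we use (20) and $\|\Lambda fZ\|\lesssim k$. The term with $E$ is $O(\sigma)$.

In the commutator term, (21) lets us replace $U$ by $\Psi$. Because $P[K,P]P=0$, we may then replace $fZ$ by $V=P^\perp fZ=[f,P]Z$. This matrix is small, by (16) and the identity $\nabla V=[\nabla,P^\perp]fZ+[\nabla f,P]Z$, in which $\nabla f/k$ is a filter. So this term is $O(\sigma)$ as well.

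In the potential term, (21) lets us replace $U$ by $f\Psi$. What remains is $\sum_x{\rm tr}(P_xW_x\rho_x)$, where $\rho$ belongs to $\gamma=\Psi Z^*$. Since $|\rho_x|\lesssim k^2$, Eqs. (11) and (12) lead to

$$
\lambda^2\lesssim\sigma+\sqrt B\,\|(\nabla\rho)\|_2. \tag{28}
$$

It remains to bound $(\nabla\rho)$ in terms of $\lambda$. The operator $\gamma(t)=e^{itH_0}\gamma e^{-itH_0}$ equals $\Psi(t)\Psi(t+t')^*$, so $\|\gamma(t)-\gamma\|_2\lesssim\lambda\sqrt{|t|}$. Its average $\gamma_\tau$ over $0\le t\le\tau$ therefore obeys

$$
\|\gamma_\tau-\gamma\|_2\lesssim\lambda\sqrt\tau,\qquad\|[H_0,\gamma_\tau]\|_2\lesssim\lambda/\sqrt\tau.
$$

Take $\tau_j=2^j/k^2$, up to $\tau_n\asymp1/\eta$, and decompose

$$
\gamma=(\gamma-\gamma_{\tau_0})+\sum_{j<n}(\gamma_{\tau_j}-\gamma_{\tau_{j+1}})+\gamma_{\tau_n}.
$$

There are $O(\ell)$ pieces. Each has operator norm $O(1)$ and squared Hilbert-Schmidt norm $O(Nk^2)$, so the last two terms of $I$ are $O(\sigma)$. The first term of $I$ is $O(\lambda\sqrt\sigma)$ for the last piece and $O(\lambda^2)$ for the others. For the first piece this uses $\|H_0\|\lesssim k^2$.

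Equation (23) now yields $\|(\nabla\rho)\|_2\lesssim k\ell(\lambda+\sqrt\sigma)$. Since $k\ell\sqrt B\le\sqrt\sigma$, Eq. (28) becomes $\lambda^2\lesssim\sigma+\lambda\sqrt\sigma$. This proves (26).

## V. Localization length

A long-lived wave with nonzero group velocity cannot stay in a small region. To make this quantitative, let $\Phi$ be the average of $\Psi(t)$ over $0\le t\le\epsilon/\eta$, with columns $\Phi_\mu$. By (26),

$$
\|\Phi-\Psi\|_2^2\lesssim\epsilon Nk^2,\qquad\|H_0\Phi-\Phi\bar\omega\|_2^2\lesssim Nk^2\eta^2/\epsilon. \tag{29}
$$

Choose four filters with real symbols, supported in $K\le4k^2$, whose sum is 1 for $k^2/4\le K\le2k^2$. They can be chosen so that one of the velocities $\pm2\sin p_1,\pm2\sin p_2$ exceeds $k/10$ on each support. Consider the filter $g$ for $v=i(T_1-T_1^*)$, whose symbol is $2\sin p_1$. The other three are treated identically.

Given a square $S$ of side $R$, take a cutoff $0\le\chi(x_1)\le1$ that equals 1 on $S$, has slope at most $1/R$, and has support of length $3R$. Define a periodic function $\vartheta=O(R)$ by

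$$
\vartheta(x_1)-\vartheta(x_1-1)=\chi(x_1)\chi(x_1-1)-\bar d,
$$

where $\bar d=O(R/L)$ is the mean of the first term. Then

$$
i[K,\vartheta]=\chi v\chi-\bar d\,v.
$$

The kernel bounds give $\|[\chi,g]\|\lesssim1/(kR)$ and $\|[\chi,vg]\|+\|[\chi,v]\|\lesssim1/R$. Also, $gvg\ge kg^2/10$. By (8), both $1/(kR)$ and $R/L$ are at most $\epsilon$. Commuting $g$ through $\chi$, we arrive at the operator inequality

$$
g\chi^2g\le\frac{10}k\,i[\tilde K,g\vartheta g]+C\epsilon. \tag{30}
$$

Take the expectation of (30) in each $\Phi_\mu$, with an arbitrary square $S_\mu$ for each $\mu$. The expectation of the commutator is at most $2|\langle g\vartheta_\mu g\Phi_\mu,(\tilde K-\bar\omega_\mu)\Phi_\mu\rangle|$ in modulus. Write $\tilde K\Phi=H_0\Phi+P^\perp\tilde KP\Phi$. Use (29) for the first part, and (17) and (22) for the second. This gives

$$
\sum_\mu\|1_{S_\mu}g\Phi_\mu\|^2\lesssim\frac Rk\left(\frac{Nk^2\eta}{\sqrt\epsilon}+k^2B\right)+\epsilon Nk^2\lesssim\epsilon Nk^2.
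$$

The sum of the four matrices $g\Phi$ differs from $U$ by $O(\epsilon Nk^2)$ in squared Hilbert-Schmidt norm. This follows from (29) and the smallness of $U_-$ and $\Pi\Psi$. Thus the columns $U_\mu$ obey

$$
\sum_\mu\max_S\|1_SU_\mu\|^2\lesssim\epsilon Nk^2. \tag{31}
$$

We now restore the discarded parts $r_\mu=u_\mu-U_\mu$. By Sec. IV A, all singular values of $\mathcal U$ are $O(1/k)$, and all but $O(B\ell)$ of them are $O(1)$. With (19), this gives

$$
\sum_\mu\|r_\mu\|^2=\|\mathcal U(1-\Theta)\|_2^2\lesssim\epsilon Nk^2+B\ell/k^2.
$$

Together with (31), this proves Theorem 1(b).

Part (a) needs an argument that also works when the $r_\mu$ are large. Fix a family of squares of side $2R$, with bounded overlap, such that every square of side $R$ lies in one of them. Equation (4) implies

$$
\langle\Sigma U_\mu,u_\mu\rangle=\Theta_{\mu\mu},\qquad\|U_\mu\|^2=\Theta_{\mu\mu}+2\|P_-U_\mu\|^2.
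$$

By (19), (31), and the smallness of $U_-$, all but $O(\epsilon Nk^2)$ modes have $\Theta_{\mu\mu}\ge0.99$, $\|U_\mu\|\le1.01$, and $\|1_SU_\mu\|^2\le0.01$ for every $S$ in the family.

Suppose that such a mode has $\xi_\mu\le R$. Then $\|(1-1_S)u_\mu\|\le1/2$ for some $S$ in the family. Inserting $u_\mu=(1-1_S)u_\mu+1_SU_\mu+1_Sr_\mu$ in the first identity above, we get

$$
|\langle\Sigma U_\mu,1_Sr_\mu\rangle|\ge0.4,\qquad\|(1-1_S)r_\mu\|\le2. \tag{32}
$$

Let $\mathcal P$ be the orthogonal projector on the range of $\mathcal U(1-\Theta)$, and put $Y_S=\mathcal P1_S\mathcal P$. By (4), $\mathcal P\Sigma U=0$. Polar decomposition gives

$$
(1-\mathcal P)1_S\mathcal P=V_SY_S^{1/2}(1-Y_S)^{1/2},\qquad\|V_S\|\le1.
$$

Moreover, $\|(1-Y_S)^{1/2}r_\mu\|=\|(1-1_S)r_\mu\|$. Hence (32) implies $\|Y_S^{1/2}V_S^*\Sigma U_\mu\|\ge0.2$.

The sum of the squares of these norms over all $\mu$ and $S$ is at most

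$$
\|U\|^2\sum_S{\rm tr}\,Y_S\lesssim{\rm rank}\,\mathcal P\lesssim\epsilon Nk^2.
$$

Only $O(\epsilon Nk^2)$ modes can therefore satisfy (32). This completes the proof of Theorem 1.

## VI. Power absorption

We write $O_p$ for a bound in probability that is uniform over admissible states. Let $Z_x$ be a centered random field whose covariance matrix has norm at most $c^2$. The mean of $\langle Z,G_DZ\rangle$ is then $O(c^2N\ell)$. For a fixed polynomial $F$, Eq. (12) gives

$$
\Big|\sum_xZ_xF(s_x)\Big|\le\langle Z,G_DZ\rangle^{1/2}\langle F,(K+D^2)F\rangle^{1/2}=O_p(cND\ell). \tag{33}
$$

This estimate permits averaging over the axes at fixed spins, although the spins depend on the axes. The average needed is

$$
\overline{|\Sigma^2Qs|^2}=\overline{(n\cdot s)^2-(n\cdot s)^4}=\frac2{15}. \tag{34}
$$

### A. Frequency dependence

From (2) and (3),

$$
b_\alpha\equiv M(\hat\alpha\times s)=D\,\Sigma^2[\hat\alpha\times Qs-Q(\hat\alpha\times s)].
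$$

The bracket is an infinitesimal rotation of $Q$, applied to $s$. Traceless symmetric tensors have angular momentum 2, with Casimir value 6. By (34), the average of $\sum_\alpha|b_{\alpha x}|^2$ at fixed spin is therefore $4D^2/5$.

For each integer $j\ge0$, Eq. (5) gives

$$
\int_{-\infty}^\infty\omega^{2j+2}P_{\rm abs}\,d\omega=\frac{\pi h_0^2}{6N}\sum_\alpha\langle b_\alpha,\Sigma(M\Sigma)^{2j+1}b_\alpha\rangle. \tag{35}
$$

Both $W$ and $[K,\Sigma]$ have Hilbert-Schmidt norm $O(\sqrt B)$. The operator in (35) thus differs from $K^{2j+1}\Sigma^2$ by a finite-range operator of Hilbert-Schmidt norm $O_j(\sqrt B)$. Since $|b_{\alpha x}|\lesssim D$, this difference contributes $O_j(D^2\sqrt{NB})=o(ND^2)$ to the sum.

In each remaining product $b_{\alpha x}\cdot b_{\alpha,x+z}$, we replace $s_{x+z}$ by $s_x$ with the same total error. We then apply (33), with $c=O(1)$, to the centered components of $Q_x\otimes Q_{x+z}$. Only $z=0$ has a nonzero mean, so

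$$
\frac1{h_0^2D^2}\int_{-\infty}^\infty\omega^{2j+2}P_{\rm abs}\,d\omega\to\frac{2\pi}{15}\int_0^8\omega^{2j+1}\nu_0(\omega)\,d\omega.
$$

The spectrum is uniformly bounded and $P_{\rm abs}$ is even. Approximation by polynomials in $\omega^2$ proves the first limit in (10).

### B. Integral power

The integral of (5) is proportional to $\sum_\alpha\langle\hat\alpha\times s,M(\hat\alpha\times s)\rangle$. This is the sum of the second derivatives of $\mathcal H$ under the three global rotations. Exchange is invariant under them, and $s\cdot Qs$ is a spherical harmonic of degree 2. Hence, exactly,

$$
\int_{-\infty}^\infty P_{\rm abs}\,d\omega=\frac{\pi h_0^2D}{2N}\sum_xs_x\cdot Q_xs_x. \tag{36}
$$

This is a zero-temperature form of the sum rule of Ref. [9].

To evaluate it, take $\kappa=D\ell^{3/4}$ and $\varphi=G_\kappa Q$. Substitute $Q=K\varphi+\kappa^2\varphi$ and sum by parts. Using $K(ss^T)=s(Ks)^T+(Ks)s^T+O(e_x)$ and Eq. (2), we find

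$$
\sum_xs_x\cdot Q_xs_x=2D\sum_xs_x\cdot\varphi_x\Sigma_x^2Q_xs_x+O\Big(\sum_x|\varphi_x|(e_x+\kappa^2)\Big). \tag{37}
$$

By (6), the mean of $|\varphi_x|$ is $O(1/\kappa)$, so $\kappa^2\sum|\varphi_x|=O_p(N\kappa)$. For large $C$, Hoeffding's inequality shows that the sites with $|\varphi_x|>C\sqrt\ell/\kappa$ contribute $O_p(ND)$ to $\sum|\varphi_x|e_x$. By (12), the other sites contribute $O(B\sqrt\ell/\kappa)$. The error in (37) is thus $O_p(ND\ell^{3/4})$.

The components of $\varphi_x\otimes Q_x$ have variances $O(\kappa^{-2})$, and their covariances at distinct sites are $O(G_\kappa(x-y)^2)$. So (33) applies with $c=O(1/\kappa)$. With (34), the sum in the main term of (37) is $\frac2{15}NG_\kappa(0)+O_p(N\ell^{1/4})$. Equations (6) and (36) now give

$$
\int_{-\infty}^\infty P_{\rm abs}\,d\omega=\frac{h_0^2D^2\ell}{15}\left[1+O_p(\ell^{-1/4})\right]. \tag{38}
$$

This completes the proof of Theorem 2.

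The logarithm in (38) was predicted by Chudnovsky and Garanin [9], using approximations that include a Gaussian decoupling of the axes. Their Eq. (21) corresponds to the coefficient $8/81$, whereas the exact value is $1/15$.

## VII. Conclusion

In ordinary units, all but a fraction $O(\epsilon)$ of the modes near a frequency $\omega$ in the range (8) satisfy

$$
\frac\xi a>\epsilon^3\left(\frac{\hbar\omega}J\right)^{1/2}\frac{(J/D_R)^2}{\ln^3(J/D_R)}. \tag{39}
$$

For $\hbar\omega\gg D_R\ln^6(J/D_R)$, a typical mode has a vanishing share of its intensity in any square of side $a(J/D_R)^{3/2}$. This covers every fixed frequency below $\omega_*$ as $D_R\to0$. The exponent $3/2$ of Ref. [7] therefore cannot describe the size of these modes at weak RA, where any such exponent must be at least 2. For $\hbar\omega\gg(D_R^2/J)\ln^6(J/D_R)$, most modes are already much larger than an Imry-Ma domain.

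We have not evaluated the numerical constants, so the theorem does not contradict the data of Ref. [7] at moderate RA. Nor does it restrict the width of the individual peaks within a mode. It is only a lower bound, and the scaling theory of localization [16] suggests that the true length can be much greater.

A heuristic estimate, not used in the proofs, indicates what the simulations may have measured. The RA potential acting on a circularly polarized wave has variance $D_R^2/5$, which gives a Born mean free path $20ka^2(J/D_R)^2$. This has the same form as (39) apart from the logarithm. At the value $ka=0.06\pi$ used for edge pumping in Ref. [7], it equals $3.8a(J/D_R)^2$, close to the fitted length when $D_R\sim J$. Edge pumping may thus probe the decay of the coherent wave rather than the size of the modes.

Finally, at fixed frequency the absorption at weak RA is the same in all admissible states. For $\hbar\omega\ll J$ its limiting form is $P_{\rm abs}=h_0^2D_R^2/(60\hbar^2J\omega)$, which has no adjustable parameter and can be tested directly in simulations.
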